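# Strictly Positive Definite Kernels of a Given Order on Spheres, Projective Spaces and Grassmannians

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $N\ge2$, we characterize the isotropic positive definite kernels on $S^m$, $m\ge5$, whose interpolation matrices at any $N$ distinct points are nonsingular. The condition is that the Gegenbauer expansion contain one even degree and one odd degree, both at least $(N-3)/2$. The same criterion holds on $S^3$ and $S^4$ for non-polynomial kernels. We also solve the problem on all other compact two-point homogeneous spaces of dimension at least 5, on the Grassmannians of $p$-planes in $\mathbb C^n$ with $n>3p$, and on a large family of products. On $S^2$ the criterion is false, and we give a sufficient condition that is quadratic in $N$.

## 1 Introduction

Schoenberg [24] determined the continuous, isotropic and positive definite kernels on the unit sphere $S^m$ of $\mathbb R^{m+1}$. They are the kernels $K(x,y)=f(x\cdot y)$ whose generating function has the form
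$$f(t)=\sum_{l=0}^\infty a_lP_l^m(t),\qquad a_l\ge0,\qquad \sum_{l}a_lP_l^m(1)<\infty,$$
where $P_l^m$ is the Gegenbauer polynomial of degree $l$ and index $(m-1)/2$. We write $J_K=\{l: a_l>0\}$. A positive definite kernel on a set is *strictly positive definite of order $N$* if the matrix $[K(x_i,x_j)]$ is positive definite for every choice of at most $N$ distinct points. This is the property that makes every interpolation problem with $N$ data uniquely solvable. A kernel is *strictly positive definite* if it has this property for all $N$.

The problem of recognizing the order from $J_K$ goes back to Xu and Cheney [25], who proved that $J_K\supset\{0,\dots,N-1\}$ suffices for order $N$. Menegatto [17] found necessary conditions. Ron and Sun [21] recast the question as interpolation by spherical harmonics. They obtained sufficient conditions that ask for runs of consecutive even and odd degrees, whose length grows with $N$.

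Later work settled the question for all $N$ at once. Chen, Menegatto and Sun [8] proved that, for $m\ge2$, strict positive definiteness means that $J_K$ contains infinitely many even and infinitely many odd integers. The circle was treated in [18], the projective spaces in [2], and products in [3, 14]. The product $S^1\times S^m$ was treated by Guella, Menegatto and Peron [15]. Outside the circle, these proofs fix the points and let the degree tend to infinity, so they do not say which degrees suffice for all sets of $N$ points. To our knowledge, no characterization for an arbitrary fixed $N$ was available on any of these spaces.

This paper supplies one. For $N\ge2$, we show that strict positive definiteness of order $N$ is equivalent to the following conditions.

- On $S^m$, $m\ge5$: the set $J_K$ contains an even integer and an odd integer, both at least $(N-3)/2$. The same holds on $S^3$ and $S^4$, unless $f$ is a polynomial of degree less than $N-1$.
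- On the real and complex projective spaces $\mathbb{FP}^n$, $n\ge3$, on $\mathbb{HP}^n$, $n\ge2$, and on the Cayley plane: the set $J_K$ contains an integer at least $(N-1)/2$. There is one exception, with $N=3$, on the two planes.
- On the Grassmannian of $p$-planes in $\mathbb C^n$, $n>3p$: the set $J_K$ contains a partition with first part at least $(N-1)/2$.

Thus runs of consecutive degrees are not needed, and only the largest degrees matter. In each case, necessity is a dimension count on a closed geodesic, of the kind used in [2, 17, 21]. The new content is that this count is the only obstruction.

The list covers every compact two-point homogeneous space of dimension at least 5. In low dimensions there are other obstructions, coming from regular polytopes. We do not obtain a characterization on $S^1$, $S^2$, $\mathbb{RP}^2$ or $\mathbb{CP}^2$, nor for the excluded polynomials on $S^3$ and $S^4$. On all of these but the circle, we prove sufficient conditions that depend only on $N$.

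The method is algebraic. An eigenspace of the Laplacian contains all homogeneous polynomials of the right degree in a few complex functions; these are eigenfamilies in the sense of Gudmundsson and Sakovich [13]. After a generic motion, we can apply a classical lemma of Cayley–Bacharach type [4, 9]. On $S^2$ we use instead the Wronskian method for sums of powers [19, 20]. The degrees annihilated by a finite set with positive weights have been studied in design theory [1], and explicit thresholds for a given set appear in [16]. Here the weights are arbitrary and the bounds are uniform in the set.

Section 2 collects three general lemmas. Section 3 deals with spheres, and Section 4 with Grassmannians and projective spaces. Section 5 treats products and includes a finite-order form of the main result of [15].

## 2 Abstract conditions for a given order

All measures in this paper are complex and finitely supported. For $\mu=\sum c_i\delta_{x_i}$, we write $|\mu|$ for the number of points in the support, and we set
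$$\mu(h)=\sum_i c_ih(x_i),\qquad K(\mu)=\sum_{i,j}c_i\overline{c_j}K(x_i,x_j).$$
The measure *annihilates* a function space $E$ if $\mu(h)=0$ for all $h\in E$. We say that $E$ *interpolates at $s$ points* if no measure with $0<|\mu|\le s$ annihilates it.

On each homogeneous space considered below, the continuous, invariant and positive definite kernels are the series
$$K=\sum_\lambda a_\lambda R_\lambda,\qquad a_\lambda\ge0,\qquad\sum_\lambda a_\lambda<\infty. \tag{2.1}$$
Here $E_\lambda$ runs over the irreducible invariant spaces of functions, and $R_\lambda$ is the reproducing kernel of $E_\lambda$, scaled so that $R_\lambda(x,x)=1$ [5, 12]. We put $J_K=\{\lambda:a_\lambda>0\}$. The first lemma is standard [2, 21].

**Lemma 2.1.** *For a kernel (2.1), the following assertions are equivalent:*

(i) *$K$ is strictly positive definite of order $N$;*

(ii) *no measure with $0<|\mu|\le N$ annihilates all the spaces $E_\lambda$, $\lambda\in J_K$.*

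*Proof.* We have $K(\mu)=\sum a_\lambda R_\lambda(\mu)$. The number $R_\lambda(\mu)$ is a positive multiple of $\sum_j|\mu(Y_j)|^2$, where $\{Y_j\}$ is an orthonormal basis of $E_\lambda$. ∎

The next lemma is the Cayley–Bacharach statement mentioned above. We include its short proof.

**Lemma 2.2.** *Let $\sigma\ne0$ be a measure on $\mathbb C^r$ whose support $Z$ consists of nonzero, pairwise non-proportional vectors. Assume that $\sigma$ annihilates the homogeneous polynomials of degree $l$. Then:*

(i) *$|\sigma|\ge l+2$;*

(ii) *if $|\sigma|\le2l+1$, then $Z$ spans a subspace of dimension 2.*

*Proof.* If $|\sigma|\le l+1$, a product of $l$ linear forms vanishes at all points of $Z$ but one. This proves (i).

We prove (ii) by induction on $l$, the case $l=1$ being clear. Let $l\ge2$, and let $\Lambda$ be a two-dimensional subspace containing as many points of $Z$ as possible. Suppose that $Z'=Z\setminus\Lambda$ is not empty. Choose a linear form $\phi$ that vanishes on $\Lambda$ and nowhere on $Z'$.

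The measure $\phi\sigma$ has support $Z'$ and annihilates the forms of degree $l-1$. Also, $|Z'|\le2l-1$. By induction and (i), $Z'$ lies in a two-dimensional subspace and has at least $l+1$ points. By maximality, $\Lambda$ also contains at least $l+1$ points of $Z$. Hence $|\sigma|\ge2l+2$, a contradiction. ∎

**Lemma 2.3.** *Let a connected Lie group $G$ act analytically on $X$, and let $\pi:X\to\mathbb C^r$ be real analytic. Call a finite set $T\subset X$* good *if the vectors $\pi(gx)$, $x\in T$, are linearly independent for some $g\in G$. Given finitely many good sets, a single $g$ works for all of them.*

*Proof.* The Gram determinant of these vectors is a nonzero analytic function on $G$. A finite product of such functions is nonzero. ∎

## 3 Characterizations for strict positive definiteness of order $N$ on $S^m$

In this section $m\ge2$, and $E_l$ is the space of spherical harmonics of degree $l$. A set is *antipodal free* if it contains no pair $\pm x$.

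For $2r\le m+1$, put
$$\pi_r(x)=(x_1+ix_2,\dots,x_{2r-1}+ix_{2r}).$$
Holomorphic polynomials are harmonic. Hence $q\circ\pi_r\in E_l$ for every homogeneous polynomial $q$ of degree $l$ on $\mathbb C^r$.

Any $r$ or fewer linearly independent points can be rotated into the span of the coordinate vectors numbered $1,3,\dots,2r-1$. There, their images under $\pi_r$ are independent over $\mathbb C$. By Lemma 2.3, every finite subset of $S^m$ can therefore be rotated so that
$$\pi_r\text{ maps its linearly independent subsets of size at most }r\text{ to linearly independent sets.}\tag{3.1}$$

**Proposition 3.1.** *Let $\sigma\ne0$ be a measure on $S^m$ with antipodal free support. Assume that $\sigma$ annihilates $E_l$, and put $s=|\sigma|$.*

(i) *If $m\ge3$, then $s\ge l+2$.*

(ii) *If $m\ge5$ and $s\le2l+1$, then the support of $\sigma$ lies on a great circle.*

(iii) *If $m=2$, then $2l\le(s-2)(s+1)$.*

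*Proof.* For (i), arrange (3.1) with $r=2$ and apply Lemma 2.2(i) to the image of $\sigma$. For (ii), arrange (3.1) with $r=3$. By Lemma 2.2(ii), no three points of the support are linearly independent.

For (iii), note that $s\ge2$, so we may assume $l\ge1$. We may also take $\sigma$ of minimal support $\{y_1,\dots,y_s\}$ among the nonzero measures on the given set that annihilate $E_l$. The vector $\xi(t)=(1-t^2,\,i(1+t^2),\,2t)$ satisfies $\xi\cdot\xi=0$, and the functions $x\mapsto(x\cdot\xi(t))^l$, $t\in\mathbb C$, span $E_l$. Put $q_j(t)=y_j\cdot\xi(t)$. Then $q_1^l,\dots,q_s^l$ are linearly dependent, and any $s-1$ of them form a basis of their span $V$.

After a rotation, no $y_j$ is on the third axis. Each $q_j$ then has degree 2 and discriminant 4. If $q_j$ and $q_k$ had a common root $t$, then $\xi(t)$ would be a nonzero multiple of the real vector $y_j\times y_k$. This contradicts $\xi\cdot\xi=0$. So the $q_j$ have $2s$ distinct roots in all.

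The Wronskian of a basis of $V$ is nonzero, and up to a constant it does not depend on the basis. A basis with distinct degrees shows that its degree is at most $(s-1)(2l-s+2)$. A basis containing $q_j^l$ shows that it vanishes to order at least $l-s+2$ at each root of $q_j$. Therefore
$$2s(l-s+2)\le(s-1)(2l-s+2),$$
which is the stated inequality. ∎

The next lemma provides the obstruction.

**Lemma 3.2.** *Let $s\ge1$ and $\epsilon\in\{0,1\}$. There is a measure $\rho$ with $0<|\rho|\le2s$ that annihilates every $E_l$, except possibly those with $l\ge s-1$ and $l\equiv\epsilon\pmod2$.*

*Proof.* Take $s$ antipodal pairs on a great circle. The measures on them with $\rho\{-x\}=(-1)^\epsilon\rho\{x\}$ form a space of dimension $s$. They annihilate $E_l$ whenever $l\not\equiv\epsilon$. On the circle, the spaces $E_l$ with $l\le s-2$ and $l\equiv\epsilon$ lie in the span of the functions $e^{ij\theta}$ with $|j|\le s-2$ and $j\equiv\epsilon$. This imposes at most $s-1$ linear conditions. ∎

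To use Proposition 3.1 for a general measure $\mu$, choose an antipodal free subset $\{y_1,\dots,y_s\}$ of its support such that the support lies in $\{\pm y_1,\dots,\pm y_s\}$. Define
$$\mu^{(l)}=\sum_j\big(\mu\{y_j\}+(-1)^l\mu\{-y_j\}\big)\delta_{y_j}.$$
This measure depends only on the parity of $l$, and it agrees with $\mu$ on $E_l$. We will use the following observation:
$$\text{if }\mu^{(l)}\{y_j\}=0,\text{ then }\pm y_j\text{ are both in the support of }\mu\text{ and }\mu^{(l+1)}\{y_j\}\ne0.\tag{3.2}$$

We can now prove the main result of the section.

**Theorem 3.3.** *Let $K$ be a continuous, isotropic and positive definite kernel on $S^m$, and let $N\ge2$. Assume either that $m\ge5$, or that $m\in\{3,4\}$ and $J_K$ contains an integer at least $N-1$. The following assertions are equivalent:*

(i) *$K$ is strictly positive definite of order $N$;*

(ii) *$J_K$ contains an even integer and an odd integer, both at least $(N-3)/2$.*

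*The implication (i) ⇒ (ii) holds for all $m\ge2$, with no further assumption.*

*Proof.* Suppose that (ii) fails for the parity $\epsilon$, and put $s=\lfloor N/2\rfloor$. Every $l\in J_K$ of that parity satisfies $l\le s-2$. By Lemmas 3.2 and 2.1, (i) fails.

Now assume (ii). Choose $\ell<L$ in $J_K$, of opposite parities, with $N\le2\ell+3$. If $m\le4$, choose them so that $L\ge N-1$ as well. Suppose that a measure with $0<|\mu|\le N$ annihilates $E_\ell$ and $E_L$. We reach a contradiction in three steps.

*Step 1: the measure $\mu^{(L)}$ is nonzero.* Otherwise, (3.2) and Proposition 3.1(i) give $|\mu|=2|\mu^{(\ell)}|\ge2\ell+4>N$.

It follows that $|\mu^{(L)}|\ge L+2$. If $m\le4$, this exceeds $N$ and the proof is complete. So let $m\ge5$. Since $|\mu^{(L)}|\le2\ell+3\le2L+1$, Proposition 3.1(ii) places the support of $\mu^{(L)}$ on a great circle $C$.

*Step 2: the support of $\mu$ lies on $C$.* Let $y_1,\dots,y_k$ be those points $y_j$ that are not on $C$, and suppose that $k\ge1$. By (3.2),
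$$L+2+2k\le|\mu|\le2\ell+3,$$
so $2k\le\ell$.

Arrange (3.1) with $r=3$ for the support of $\mu$. The circle $C$ contains two independent points of the support, so $\pi_3(C)$ spans a two-dimensional subspace of $\mathbb C^3$. By (3.1), this subspace contains none of $\pi_3(y_1),\dots,\pi_3(y_k)$. Let $\phi$ be a nonzero linear form vanishing on it. Since $k-1\le\ell-1$, there is a product $q$ of $\ell-1$ linear forms that vanishes at $\pi_3(y_2),\dots,\pi_3(y_k)$ but not at $\pi_3(y_1)$. Then $h=(\phi q)\circ\pi_3$ belongs to $E_\ell$, and
$$\mu(h)=\mu^{(\ell)}\{y_1\}\,h(y_1)\ne0$$
by (3.2). This is a contradiction.

*Step 3: the problem on $C$.* Rotate $C$ into the $(x_1,x_3)$-plane. On $C$, the function $q\circ\pi_2$ equals $q(\cos\theta,\sin\theta)$. Hence the restrictions of $E_l$ to $C$ include all $e^{ij\theta}$ with $|j|\le l$ and $j\equiv l\pmod2$.

Taking $l=\ell$ and $l=L$, we see that $\mu$ annihilates $e^{ij\theta}$ for the $2\ell+3$ consecutive values $|j|\le\ell+1$. As $|\mu|\le2\ell+3$, Vandermonde's determinant gives $\mu=0$, a contradiction. ∎

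Suppose that $J_K$ contains both parities. Let $\ell$ be the smaller of the suprema of its even elements and of its odd elements. For $m\ge5$, the theorem says that the largest order of $K$ is exactly $2\ell+3$. For $m=3,4$, this remains true whenever $f$ is not a polynomial. For polynomials on $S^3$ and $S^4$, the largest order lies between $\ell+2$ and $2\ell+3$.

On the two-dimensional sphere we have the following substitute.

**Theorem 3.4.** *Let $K$ be a continuous, isotropic and positive definite kernel on $S^2$. If $J_K$ contains an even integer and an odd integer, both greater than $(N-2)(N+1)/2$, then $K$ is strictly positive definite of order $N$.*

*Proof.* If $0<|\mu|\le N$, one of $\mu^{(0)}$ and $\mu^{(1)}$ is nonzero. Apply Proposition 3.1(iii) to it. ∎

Letting $N$ vary in Theorems 3.3 and 3.4 gives the theorem of [8].

We end the section with examples showing that restrictions in low dimensions are necessary. All the measures have equal weights.

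- The five vertices of a regular simplex in $S^3$ annihilate $E_1$ and $E_2$. So (ii) does not imply (i) for $m=3$, $N=5$ and $J_K=\{1,2\}$.
- The vertices of a regular tetrahedron in $S^2$ annihilate $E_2$ and $E_5$. So $J_K=\{2,5\}$ does not give order 4, although $J_K=\{0,1,2,3,5\}$ does. On $S^2$, the largest even and odd degrees do not determine the order.
- Six non-antipodal vertices of a regular icosahedron annihilate $E_{14}$ [1, 20]. Together with an orthonormal basis and the tetrahedron, this gives equality in Proposition 3.1(iii) for $(s,l)=(3,2),(4,5),(6,14)$.

We do not know whether the quadratic bound in Theorem 3.4 can be replaced with a linear one.

## 4 Replacing $S^m$ with a Grassmannian or a projective space

Let $G_{p,n}$, $n\ge2p$, be the space of orthogonal projections of rank $p$ in $\mathbb C^n$, with the action of $U(n)$. The spaces $E_\lambda$ are indexed by the partitions $\lambda$ with at most $p$ parts. The highest weight of $E_\lambda$ is $(\lambda_1,\dots,\lambda_p,0,\dots,0,-\lambda_p,\dots,-\lambda_1)$; see [22].

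We need two lemmas from linear algebra. The first is related to the classification of locally linearly dependent operators in [7], but we prove it directly.

**Lemma 4.1.** *Let $P_1,P_2,P_3$ be distinct points of $G_{p,n}$. Then $P_1b,P_2b$ are linearly independent for some $b\in\mathbb C^n$. If $p\ge2$, then $P_1b,P_2b,P_3b$ are linearly independent for some $b$.*

*Proof.* A pair of principal vectors with nonzero angle spans a plane $\Pi$ that is invariant under $P_1$ and $P_2$. On $\Pi$, these are distinct projections of rank one. For generic $b\in\Pi$, the vectors $P_1b,P_2b$ form a basis of $\Pi$. This proves the first claim.

Suppose that $p\ge2$ and the three vectors are always dependent. For generic $b\in\Pi$, we have $P_3b=\alpha P_1b+\beta P_2b$ with unique scalars $\alpha,\beta$. Hence $\Pi$ and $\Pi^\perp$ are invariant under all three projections. The dependence at $b+b'$, for $b'\in\Pi^\perp$, shows that $P_3=\alpha P_1+\beta P_2$ on $\Pi^\perp$.

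Since $P_1$ and $P_2$ have trace $p-1\ne0$ on $\Pi^\perp$, the number $\gamma=\alpha+\beta$ does not depend on $b$. Now $(P_3-\gamma P_1)b=\beta(P_2-P_1)b$, and $P_2-P_1$ is invertible on $\Pi$. So every generic $b\in\Pi$ is an eigenvector of one fixed operator, with eigenvalue $\beta$. Thus $\beta$ is constant too.

It follows that $P_3=\alpha P_1+\beta P_2$ on $\mathbb C^n$. Taking traces gives $\alpha+\beta=1$, and $\beta$ is real because the $P_i$ are Hermitian. We have found three collinear points on the sphere $\operatorname{tr}P^2=p$, which is impossible. ∎

Given linearly independent vectors $b_1,\dots,b_{p+1}$ with span $B$, define
$$\omega_j(P)=Pb_1\wedge\dots\wedge Pb_j\in\textstyle\bigwedge^j(\mathbb C^n/B),\qquad1\le j\le p.$$
Let $\omega_p'(P)$ be obtained from $\omega_p(P)$ by replacing $b_p$ with $b_{p+1}$. Write $P=xx^*$, where $x$ is an $n\times p$ matrix, and put
$$d(P)=\det\big(x^*[b_1,\dots,b_p]\big),\qquad d'(P)=\det\big(x^*[b_1,\dots,b_{p-1},b_{p+1}]\big).$$
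If $\omega$ denotes the exterior product of the columns of $x$ modulo $B$, then
$$\omega_p(P)=d(P)\,\omega,\qquad\omega_p'(P)=d'(P)\,\omega.\tag{4.1}$$

**Lemma 4.2.** *Let $n>3p$, and let $Z\subset G_{p,n}$ be a finite set with at least three points. For generic $b_1,\dots,b_{p+1}$:*

(i) *for $j<p$, the values of $\omega_j$ at any three points of $Z$ are linearly independent;*

(ii) *the values of $\omega_p$ at any two points of $Z$ are linearly independent;*

(iii) *the ratio $d'/d$ takes distinct values at distinct points of $Z$.*

*Proof.* All the conditions are Zariski open, so we can treat them one at a time.

Fix $t\le3$ distinct points $P_1,\dots,P_t$. Let $R$ be the sum of their ranges, and let $U_j$ be the span of the vectors $b_k$ and $P_ib_k$ with $k\le j$ and $i\le t$. We claim that, generically,
$$\dim U_j\ge2j+t-1\tag{4.2}$$
for $1\le j\le p$ when $t\le2$, and for $1\le j\le p-1$ when $t=3$.

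For $j=1$, take the vector given by Lemma 4.1. Since $\dim R\le3p<n$, we can add to it an element of $R^\perp$ so that it lies outside $R$. This gives (4.2).

Suppose that (4.2) holds for $j$, and that $j+1$ is still in the stated range. Then $2j+t\le2p$ and $\dim R\ge j+t$. If $\dim U_j\ge2j+t$, then either $U_j=\mathbb C^n$ or any $b_{j+1}\notin U_j$ will do. Otherwise $\dim U_j=2j+t-1$. Generically, $R$ and $b_1,\dots,b_j$ span a space of dimension
$$\min(n,\dim R+j)\ge2j+t,$$
so $R\not\subset U_j$. Pick $i$ and $u\in\operatorname{ran}P_i\setminus U_j$. Since $\dim\ker P_i>2p$, we can pick $v\in\ker P_i$ outside $U_j+\mathbb Cu$. With $b_{j+1}=u+v$, the space $U_{j+1}$ contains both $u$ and $v$. This proves (4.2).

Let $V_i\subset\mathbb C^n/B$ be spanned by the classes of $P_ib_1,\dots,P_ib_j$. We have $\dim\mathbb C^n/B\ge p+1\ge j+t-1$. So (4.2) and a generic choice of $b_{j+1},\dots,b_{p+1}$ give
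$$\dim(V_1+\dots+V_t)\ge j+t-1.$$
The cases $t=1,2$ show that the vectors $\omega_j(P)$, $P\in Z$, are nonzero and pairwise non-proportional. This includes (ii). If three pairwise non-proportional decomposable $j$-vectors are dependent, their subspaces lie in a common space of dimension $j+1$. So the case $t=3$ gives (i).

For (iii), let $P\ne P'$. For generic $b_1,\dots,b_{p-1}$, the linear form $b\mapsto\det(x^*[b_1,\dots,b_{p-1},b])$ is the inner product with a nonzero vector spanning $\operatorname{ran}P\cap\{b_1,\dots,b_{p-1}\}^\perp$. That line is a generic line of $\operatorname{ran}P$, so it is not contained in $\operatorname{ran}P'$. Hence the forms attached to $P$ and $P'$ are not proportional, and a generic choice of $b_p,b_{p+1}$ gives (iii). ∎

**Theorem 4.3.** *Let $n>3p$, and let $K$ be a continuous, $U(n)$-invariant and positive definite kernel on $G_{p,n}$. The following assertions are equivalent:*

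(i) *$K$ is strictly positive definite of order $N$;*

(ii) *$J_K$ contains a partition $\lambda$ with $\lambda_1\ge(N-1)/2$.*

*Proof.* Let $y_\theta=(\cos\frac\theta2,\sin\frac\theta2,0,\dots,0)^T$. Let $Q$ be a projection of rank $p-1$ that kills every $y_\theta$. The curve $Q+y_\theta y_\theta^*$ has period $2\pi$. It is an orbit of a one-parameter group conjugate to $\operatorname{diag}(e^{i\theta/2},e^{-i\theta/2},1,\dots,1)$. The eigenvalues of this group on $E_\lambda$ have the form $e^{ij\theta/2}$ with $|j|\le2\lambda_1$. So $E_\lambda$ restricts on the curve to trigonometric polynomials of degree at most $\lambda_1$. If (ii) fails, these restrictions, for $\lambda\in J_K$, span a space of dimension less than $N$. Any $N$ points of the curve then violate (i).

For the converse, we show that $E_\lambda$ interpolates at $2\lambda_1+1$ points. We may assume $\lambda_1\ge1$. Put $k_j=\lambda_j-\lambda_{j+1}$, with $\lambda_{p+1}=0$, so that $\sum k_j=\lambda_1$. We claim that $E_\lambda$ contains every product of

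- $k_j$ factors of the form $\phi(\omega_j)$, for each $j<p$, and
- $k_p$ factors of the form $\phi(\alpha\omega_p+\beta\omega_p')$.

Here the linear forms $\phi$ and the scalars $\alpha,\beta$ may vary from factor to factor.

To see this, let $\Delta_j(P)$ be the upper right $j\times j$ minor of $P$. The function $\prod_j\Delta_j^{k_j}$ is semi-invariant under conjugation by lower triangular matrices. Its weight shows that it is an extreme weight vector of $E_\lambda$. Its translates under $GL_n(\mathbb C)$ also lie in $E_\lambda$, because $U(n)$ is Zariski dense. They include the functions
$$\prod_j\Big(\det\big[\phi_r(Pb_k)\big]_{r,k\le j}\Big)^{k_j},$$
where $\phi_1,\dots,\phi_p$ are any independent linear forms on $\mathbb C^n/B$.

As polynomials in $p$ vectors of $\mathbb C^n/B$, the products having $k_j$ factors $\phi(\omega_j)$ for each $j\le p$ span an irreducible $GL(\mathbb C^n/B)$-module [11, Chapter 8]. So all these products lie in $E_\lambda$. Replacing $b_p$ with $\alpha b_p+\beta b_{p+1}$ proves the claim when $(\alpha,\beta)$ is the same in all factors. The general case follows from (4.1), because a product of $k_p$ linear forms in $(d,d')$ is a linear combination of $k_p$-th powers.

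Now let $Z$ have $2\lambda_1+1$ points, and choose the $b_k$ as in Lemma 4.2. Fix $P_0\in Z$ and split the other points into $\lambda_1$ pairs. We assign one factor to each pair $\{P_1,P_2\}$.

If the factor has $j<p$, part (i) of the lemma lets it vanish at $P_1$ and $P_2$ but not at $P_0$. If $j=p$, parts (ii) and (iii) let us choose $\phi$ to produce the zero at $P_1$, and $(\alpha,\beta)$ to produce the zero at $P_2$, without a zero at $P_0$. The product lies in $E_\lambda$ and vanishes on $Z$ except at $P_0$. Since $P_0$ is arbitrary, no nonzero measure on $Z$ annihilates $E_\lambda$. ∎

The inequality $n>3p$ cannot be weakened to $n\ge3p$. If $n=3p$, three projections with sum $I$ annihilate $E_{(1)}$.

We turn to the projective spaces $X=\mathbb{FP}^n$. Here $n\ge2$ is the dimension over $\mathbb F\in\{\mathbb R,\mathbb C,\mathbb H,\mathbb O\}$, and $n=2$ if $\mathbb F=\mathbb O$. We regard $X$ as the set of primitive idempotents in the Jordan algebra of Hermitian matrices of size $n+1$ over $\mathbb F$. The inner product is $\langle a,b\rangle=\operatorname{tr}(a\circ b)$, and $G$ is the identity component of the automorphism group.

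We use the following standard facts [10, 12, 26]. The spaces $E_k$, $k\ge0$, are the eigenspaces of the Laplacian. The polynomials of degree at most $k$ restrict to $E_0+\dots+E_k$. The space $E_1$ consists of the functions $f_w(e)=\langle e,w\rangle$, where $w$ is a traceless element of the complexified algebra. The tangent space at $e$ is the $\frac12$-eigenspace of multiplication by $e$.

For $\mathbb F=\mathbb H$ or $\mathbb O$, let $\mathbf i,\mathbf j$ be orthogonal imaginary units. For $q\in\mathbb F$, let $\chi(q)\in\mathbb C$ have as real and imaginary parts the $\mathbf i$- and $\mathbf j$-components of $q$. Define
$$\pi(e)=\big(\chi(e_{23}),\chi(e_{31}),\chi(e_{12})\big)\in\mathbb C^3.$$

**Lemma 4.4.** *Let $\mathbb F=\mathbb H$ or $\mathbb O$.*

(i) *If $q$ is a homogeneous polynomial of degree $k$, then $q\circ\pi\in E_k$.*

(ii) *Three distinct points of $X$ form a good set for $\pi$, in the sense of Lemma 2.3, unless $n=2$ and they are mutually orthogonal.*

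*Proof.* (i) The element $\nu=\mathbf i+\sqrt{-1}\,\mathbf j$ of $\mathbb F\otimes_{\mathbb R}\mathbb C$ satisfies $\nu^2=0$. Every linear form in $\pi$ equals $f_w$ with $w=\nu A$, where $A$ is a complex skew-symmetric matrix. Thus $\operatorname{tr}w=0$ and $w^2=0$.

In the Peirce decomposition $w=f_w(e)e+w_{1/2}+w_0$, the gradient of $f_w$ at $e$ is $w_{1/2}$. With all products extended bilinearly,
$$0=\langle w^2,e\rangle=\langle w,e\circ w\rangle=f_w(e)^2+\tfrac12\langle w_{1/2},w_{1/2}\rangle.$$
Writing $\Delta f_w=-\gamma f_w$, with $\gamma>0$, we obtain
$$\Delta f_w^k=-\big(k\gamma+2k(k-1)\big)f_w^k.$$
These eigenvalues are distinct, and $f_w^k\in E_0+\dots+E_k$. By induction on $k$, $f_w^k\in E_k$. Powers of linear forms span the homogeneous polynomials, so (i) follows.

(ii) We first move the three points to matrices with entries in $\mathbb R+\mathbb R\mathbf i$, supported in the upper $3\times3$ block. That this is possible is known [6]; here is the argument. Move the first point to the first diagonal idempotent, the second into the upper $2\times2$ block, and the third into the upper $3\times3$ block.

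Next, make the third point real by an automorphism fixing the diagonal. For $\mathbb H$, use a diagonal matrix of unit quaternions. For $\mathbb O$, use $\mathrm{Spin}(8)$, which is transitive on pairs of unit vectors in any two off-diagonal positions. Finally, an automorphism of $\mathbb F$ moves the one off-diagonal entry of the second point into $\mathbb R+\mathbb R\mathbf i$.

Identify $\mathbb R+\mathbb R\mathbf i$ with $\mathbb C$. The group $G$ contains the conjugations by $SU(n+1)$. For $y\in\mathbb C^{n+1}$, the vector $\pi(yy^*)$ is a fixed multiple of $y'\times\overline{y'}$, where $y'\in\mathbb C^3$ lists the first three coordinates of $y$. If $n\ge3$, a mutually orthogonal triple can be moved to the lines through
$$(1,1,1,1),\qquad(1,-1,1,-1),\qquad(1,1,-1,-1).$$
The corresponding vectors $y'$ are independent and not orthogonal. It therefore suffices to prove the following statement.

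> If $y_1,y_2,y_3\in\mathbb C^3$ are pairwise non-proportional and not mutually orthogonal, then the vectors $Uy_i\times\overline{Uy_i}$ are linearly independent for some $U\in U(3)$.

We have $Uy\times\overline{Uy}=(\det U)\,U^{-T}(y\times M\bar y)$, where $M=U^*\overline U$. These matrices $M$ include $\exp(iS)$ for all real symmetric $S$, so they are Zariski dense in the complex symmetric matrices. We must therefore show that
$$D(M)=\det\big(y_1\times M\bar y_1,\ y_2\times M\bar y_2,\ y_3\times M\bar y_3\big)$$
is nonzero for some symmetric $M$.

Suppose first that the $y_i$ are dependent. We may assume $y_i=(\eta_i,0)$ with $\eta_i\in\mathbb C^2$. Let $M$ have upper $2\times2$ block $M_0$ and last column $(\beta,0)$. The first two coordinates of $y_i\times M\bar y_i$ are those of $\eta_i$, turned through a right angle and multiplied by $\beta^T\bar\eta_i$. The third coordinate is $\det(\eta_i,M_0\bar\eta_i)$. Choose $\beta\ne0$ with $\beta^T\bar\eta_3=0$, and choose $M_0$ with $\det(\eta_3,M_0\bar\eta_3)\ne0$. Then $D(M)\ne0$.

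Suppose now that the matrix $Y=[y_1,y_2,y_3]$ is invertible. Put $M'=Y^{-1}MY^{-T}$, which is an arbitrary symmetric matrix. Let $g_1,g_2,g_3$ be the columns of the Gram matrix $Y^T\overline Y$, and let $u_1,u_2,u_3$ be the standard basis. With $c_{ij}=u_i^TM'g_j$, a direct computation shows that $D(M)$ is a nonzero constant times
$$c_{21}c_{32}c_{13}-c_{12}c_{23}c_{31}.$$
If this vanishes identically, unique factorization makes the linear form $c_{21}$ proportional to $c_{12}$, $c_{23}$ or $c_{31}$. The form $c_{ij}$ determines the unordered pair of lines $\{\mathbb Cu_i,\mathbb Cg_j\}$. So only $c_{12}$ is possible, and then $g_1\in\mathbb Cu_1$. By cyclic symmetry, the Gram matrix is diagonal, contrary to the hypothesis. ∎

**Theorem 4.5.** *Let $X$ be $\mathbb{RP}^n$ or $\mathbb{CP}^n$ with $n\ge3$, $\mathbb{HP}^n$ with $n\ge2$, or $\mathbb{OP}^2$. Let $K$ be a continuous, isotropic and positive definite kernel on $X$. Exclude the case in which $n=2$, $N=3$ and $J_K=\{1\}$. The following assertions are equivalent:*

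(i) *$K$ is strictly positive definite of order $N$;*

(ii) *$J_K$ contains an integer at least $(N-1)/2$.*

*In the excluded case, (ii) holds and (i) fails.*

*Proof.* On the curve $y_\theta y_\theta^T$, the space $E_k$ restricts to trigonometric polynomials of degree at most $k$. As in Theorem 4.3, this shows that (i) implies (ii).

For the converse, we examine whether $E_k$ interpolates at $2k+1$ points. It does on $\mathbb{RP}^n$, by Proposition 3.1(i) with $l=2k$. It does on $\mathbb{CP}^n=G_{1,n+1}$, by Theorem 4.3.

Let $\mathbb F=\mathbb H$ or $\mathbb O$, let $k\ge1$, and suppose that a measure with $0<|\sigma|\le2k+1$ annihilates $E_k$. Every set of one or two points lies in a good triple, and is therefore good. By Lemma 2.3, we can move $\sigma$ so that $\pi$ maps all good subsets of its support to independent sets.

Lemmas 4.4(i) and 2.2 now show that the support has at least $k+2$ points and contains no good triple. By Lemma 4.4(ii), $n=2$ and the points are mutually orthogonal. So there are exactly three of them, and $k=1$.

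Three mutually orthogonal points of a projective plane have sum $I$. A measure on them annihilates $E_1$ exactly when its weights are equal. Such a measure does not annihilate $E_0$, unless it is zero. This proves the equivalence and accounts for the excluded case. ∎

Two planes remain. On $\mathbb{RP}^2$, Proposition 3.1(iii) shows that one degree $k\in J_K$ with $4k>(N-2)(N+1)$ suffices for order $N$. On $\mathbb{CP}^2$, one degree $k\ge N-1$ suffices. Indeed, $E_k$ contains the forms of degree $k$ in $(z_1\bar z_3,z_2\bar z_3)$, and Lemmas 2.3 and 2.2(i) apply.

## 5 Products

Let $Y$ be any nonempty set, and consider a kernel on $Y\times X$ of the form
$$K\big((y,x),(y',x')\big)=\sum_\lambda K_\lambda(y,y')R_\lambda(x,x').\tag{5.1}$$
Here each $K_\lambda$ is positive definite on $Y$, and $\sum_\lambda K_\lambda(y,y)<\infty$ for all $y$. The isotropic kernels on the products in [3, 14, 15] have this form.

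Call $X$ *admissible* if it is $\mathbb{RP}^n$, $\mathbb{CP}^n$ or $\mathbb{HP}^n$ with $n\ge3$, or $G_{p,n}$ with $n>3p$. Put $\tau(k)=2k+1$ on the projective spaces and $\tau(\lambda)=2\lambda_1+1$ on the Grassmannians. For admissible $X$, Section 4 established two facts:

- $E_\lambda$ interpolates at $\tau(\lambda)$ points;
- for each $s\ge1$, some measure $\rho$ with $0<|\rho|\le s$ annihilates all $E_\lambda$ with $\tau(\lambda)<s$.

**Theorem 5.1.** *Let $X$ be admissible, and let $K$ be given by (5.1). The following assertions are equivalent:*

(i) *$K$ is strictly positive definite of order $N$;*

(ii) *for $1\le s\le N$, the kernel $T_s=\sum_{\tau(\lambda)\ge s}K_\lambda$ is strictly positive definite of order $\lfloor N/s\rfloor$ on $Y$.*

*Proof.* Suppose that $T_s(\sigma)=0$ with $0<|\sigma|\le N/s$, and take $\rho$ as above. Then $|\sigma\otimes\rho|\le N$ and
$$K(\sigma\otimes\rho)=\sum_\lambda K_\lambda(\sigma)R_\lambda(\rho)=0.$$
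So (i) implies (ii).

Conversely, let $0<|\mu|\le N$. Write $\mu=\sum_{i=1}^s\sigma_i\otimes\delta_{x_i}$, with distinct $x_i$ and nonzero $\sigma_i$. Some $\sigma_{i_0}$ has at most $N/s$ points. By (ii), there is a $\lambda$ with $\tau(\lambda)\ge s$ and $K_\lambda(\sigma_{i_0})>0$.

The matrix $[R_\lambda(x_i,x_j)]$ is positive definite; let $\delta>0$ be its smallest eigenvalue. By the Schur product theorem, the term of index $\lambda$ contributes at least $\delta\sum_iK_\lambda(\sigma_i)>0$ to $K(\mu)$. All other terms are nonnegative. ∎

Induction on the number of factors now gives an explicit criterion.

**Corollary 5.2.** *Let $X_1,\dots,X_r$ be admissible. Let $K$ be a continuous and positive definite kernel on their product, invariant under the product of their groups. The following assertions are equivalent:*

(i) *$K$ is strictly positive definite of order $N$;*

(ii) *whenever $s_1,\dots,s_r$ are positive integers with $s_1\cdots s_r\le N$, some $(\lambda^1,\dots,\lambda^r)\in J_K$ satisfies $\tau(\lambda^j)\ge s_j$ for all $j$.*

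For a spherical factor, antipodal points cost at most a factor of two.

**Theorem 5.3.** *Let $X=S^m$, $m\ge3$, and let $K$ be given by (5.1). Each of the following assertions implies the next:*

(i) *$K$ is strictly positive definite of order $2N$;*

(ii) *for $1\le s\le N$ and $\epsilon\in\{0,1\}$, the kernel*
$$T_s^\epsilon=\sum_{l\ge s-1,\ l\equiv\epsilon\ (\mathrm{mod}\ 2)}K_l$$
*is strictly positive definite of order $\lfloor N/s\rfloor$ on $Y$;*

(iii) *$K$ is strictly positive definite of order $N$.*

*Proof.* The first implication is proved as in Theorem 5.1, with $\rho$ taken from Lemma 3.2.

For the second, let $0<|\mu|\le N$ and write
$$\mu=\sum_{i=1}^s\big(\sigma_i\otimes\delta_{x_i}+\sigma_i'\otimes\delta_{-x_i}\big).$$
Here the $x_i$ are distinct and form an antipodal free set, and no pair $(\sigma_i,\sigma_i')$ is zero. For some $i$, we have $|\sigma_i|+|\sigma_i'|\le N/s$. For some $\epsilon$, the measure $\sigma_i+(-1)^\epsilon\sigma_i'$ is nonzero. By (ii), there is an $l\ge s-1$ with $l\equiv\epsilon$ and $K_l(\sigma_i+(-1)^l\sigma_i')>0$.

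In the term of index $l$, we may replace $\mu$ with $\sum_j(\sigma_j+(-1)^l\sigma_j')\otimes\delta_{x_j}$. The matrix $[R_l(x_j,x_k)]$ is positive definite by Proposition 3.1(i). As before, this term is positive. ∎

For $m=2$, the first implication is unchanged. The second holds if the condition $l\ge s-1$ is replaced with $2l>(s-2)(s+1)$, by Proposition 3.1(iii).

Letting $N$ vary, we conclude that for every $m\ge2$ the kernel (5.1) is strictly positive definite exactly when all the kernels $T_s^\epsilon$ are. For $Y=S^1$, this is Theorem 3.10 of [15]. For $m\ge3$, Theorem 5.3 shows in addition that the order on $S^1\times S^m$ is determined, up to a factor of two, by the orders of these kernels on the circle.
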